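\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\W {\mathrm{W}}
\def\D {\mathcal{D}}

\begin{document}

\title[Wiman-Valiron estimates for Wilson series]{A short proof of the Wiman-Valiron estimates for Wilson series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
K.~H.~Cheng proved that, for an entire function $f$ of order smaller than $\frac13$, the terms of the Wilson series of $f$ lying far from the maximal term are negligible outside a set of radii of finite logarithmic measure. We give a short, self-contained proof, which (i) covers every order smaller than $\frac12$, with a smaller error term, and (ii) leads to Cheng's estimate of $\D_\W^n f$ without a Leibniz rule. As an application, we show that the Wilson maximal term has the same order as $f$ whenever that order is smaller than $\frac12$.
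\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be an entire function, let $M(r;f)$ be the maximum of $|f|$ on the circle $|x|=r$, and let
\[
	\sigma:=\limsup_{r\to\infty}\frac{\ln^+\ln^+M(r;f)}{\ln r}
\]
be the \textbf{\textit{order}} of $f$. When $\sigma<\frac12$, the function can be written as a \textit{Wilson series}
\[
	f(x)=\sum_{k=0}^\infty a_k\tau_k(x;0),\qquad \tau_k(x;0):=(-1)^k\prod_{j=0}^{k-1}(x+j^2).
\]
The main theorem of Cheng \cite[Theorem 3.2]{Cheng} concerns the case $\sigma<\frac13$. It says that for most radii only a few terms of this series matter, namely those whose index is close to the index $N$ of the maximal term. Our purpose is to prove this theorem by comparing the series with a geometric one.

\bigskip
For power series, results of this kind go back to Wiman \cite{Wiman} and Valiron \cite{Valiron}. The form relevant here was reached by K\"ovari \cite{Kovari} and Hayman \cite{Hayman}, who divide the coefficients by a \textit{comparison sequence} and study the central index of the resulting auxiliary series. Ishizaki and Yanagihara \cite{IY} carried this method over to Newton series, Cheng \cite{Cheng} to Wilson series, and Cheng and Chiang \cite{Cheng-Chiang} to Askey-Wilson series. In the Wilson case it takes considerable preparation. The proof in \cite{Cheng}, which is the only earlier one we know, passes between Maclaurin and Wilson coefficients by means of central factorial numbers, introduces two auxiliary entire functions, and establishes an analogue of the Lindel\"of-Pringsheim theorem. It then constructs the so-called $\tau$-normal radii and splits the tail into four sums.

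\bigskip
None of these steps is needed below. Our argument consists of three observations.
\begin{enumerate}[(i)]
	\item By Cauchy's inequality, the terms with $k\ge\sqrt r$ are at most $e^{-k}$.
	\item Since the central index is monotone, it usually changes little when $r$ is replaced by $re^{\pm2\varepsilon}$, where $\varepsilon$ is slightly smaller than $N^{-1/2}$.
	\item Every term is at most the maximal term at these two radii. On returning to the radius $r$, a term with $k<\sqrt r$ loses a factor $e^{-\varepsilon}$ for each step that separates it from the central index at the appropriate one of them.
\end{enumerate}

The tools behind these observations are classical. Cauchy's inequality for Wilson coefficients appears in \cite[Lemma 4.2]{Cheng}, and we only allow its contour to be chosen freely. Observation (ii) is a growth lemma of Borel's type. It is essentially a special case of a lemma of Bergweiler \cite[Lemma 2.1]{Bergweiler}, which extends \cite[Lemma 11.1]{BRS}; those papers apply it to $d\ln M/d\ln r$, in the tradition of Macintyre \cite{Macintyre}. We prove the case we need in a few lines. Bounding the tail of a power series by a geometric series obtained from a neighboring radius is a device found in Valiron's book \cite{Valiron}. The contribution of this paper is to show that these tools alone give Cheng's theorem in full, and somewhat more.

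\bigskip
The plan is the following. Two contour integrals are recorded in \S\ref{sec:DW}, and the theorems are stated in \S\ref{sec:Mainresults}. Three lemmas on the central index occupy \S\ref{sec:Propmunu}, and the proofs are completed in \S\ref{sec:Proofs}. In \S\ref{sec:Applications} we answer a question left open in \cite{Cheng}. No result from the literature is used in the proofs beyond basic complex analysis.

\bigskip
Our conventions are these:
\begin{enumerate}[(i)]
	\item $\mathbb{N}=\{1,2,\ldots\}$, $\mathbb{N}_0=\mathbb{N}\cup\{0\}$, $\ln^+t=\max\{\ln t,0\}$, and $[t]$ is the integer part of $t$.
	\item The \textit{logarithmic measure} of $E\subset[1,\infty)$ is $\int_E dr/r$.
	\item We abbreviate $\tau_k(x;0)$ to $\tau_k(x)$ and $M(r;f)$ to $M(r)$.
	\item Implied constants may depend on $f$ and on fixed parameters, but not on $r$, $k$, $x$ or $y$.
\end{enumerate}

\section{The Wilson operator and the Wilson basis}
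\label{sec:DW}

Every entire function of order smaller than $\frac12$ has a unique expansion $f=\sum a_k\tau_k$ \cite[Theorem 2.10]{Cheng}. As in Cheng's statements, we take the expansion as given; only its pointwise convergence is used. We write
\[
	t_k(r):=|a_k\tau_k(r)|=|a_k|\prod_{j=0}^{k-1}(r+j^2),
\]
which is the maximum of $|a_k\tau_k(x)|$ for $|x|\le r$.

\begin{lemma}
\textup{(Cauchy's inequality)}
\label{cauchy}
Let $f=\sum a_k\tau_k$ be entire. For $k\in\mathbb{N}_0$, $r>0$ and $\rho>k^2$,
\[
	t_k(r)\le M(\rho)\left(\frac{r+k^2}{\rho-k^2}\right)^k.
\]
\end{lemma}
\begin{proof}
The zeros of $\tau_{k+1}$ are simple, lie in $|y|<\rho$, and are zeros of every $\tau_m$ with $m>k$. Hence $(f-\sum_{m\le k}a_m\tau_m)/\tau_{k+1}$ is entire. For $m<k$ the quotient $\tau_m/\tau_{k+1}$ is $O(|y|^{-2})$ at infinity, while $\tau_k/\tau_{k+1}=-1/(y+k^2)$. Therefore
\[
	a_k=-\frac1{2\pi i}\int_{|y|=\rho}\frac{f(y)}{\tau_{k+1}(y)}\,dy.
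\]
Now use $|\tau_{k+1}(y)|\ge\rho(\rho-k^2)^k$ on the contour, and $t_k(r)\le|a_k|(r+k^2)^k$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{WVmain}.

\begin{definition}
The \textbf{\textit{Wilson operator}} sends an entire function $f$ to the entire function $\D_\W f$ determined by
\[
	(\D_\W f)(z^2)=\frac{f((z+\frac i2)^2)-f((z-\frac i2)^2)}{2iz}.
\]
\end{definition}

Its iterates are ordinary divided differences. The next lemma is an integral form of Cooper's formula \cite{Cooper}; see also \cite[Corollary 2.11]{Cheng}.

\begin{lemma}
\label{divdiff}
Let $f$ be entire, $n\in\mathbb{N}_0$, $x=z^2$ and $y_j:=(z+(j-\frac n2)i)^2$. If $C$ is a positively oriented circle enclosing $y_0,\ldots,y_n$, then
\[
	(\D_\W^nf)(x)=\frac{n!}{2\pi i}\int_C\frac{f(y)\,dy}{(y-y_0)\cdots(y-y_n)}.
\]
\end{lemma}
\begin{proof}
For $n=0$ this is Cauchy's formula. Let $n\ge1$; we may take $C$ large and, by continuity, $z\ne0$. The nodes for $n-1$ are $y_1,\ldots,y_n$ at the point $z+\frac i2$, and $y_0,\ldots,y_{n-1}$ at the point $z-\frac i2$. The induction step thus follows from $y_n-y_0=2inz$ and
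\[
	\frac1{(y-y_1)\cdots(y-y_n)}-\frac1{(y-y_0)\cdots(y-y_{n-1})}=\frac{y_n-y_0}{(y-y_0)\cdots(y-y_n)}.\qedhere
\]
\end{proof}

\section{Main results}
\label{sec:Mainresults}

\begin{definition}
Let $f=\sum a_k\tau_k$ be a transcendental entire function of order smaller than $\frac12$. Its \textbf{\textit{Wilson maximal term}} and \textbf{\textit{Wilson central index}} are
\[
	\mu(r)=\mu_\W(r;f):=\max_{k\in\mathbb{N}_0}t_k(r),\qquad \nu(r)=\nu_\W(r;f):=\max\{k:t_k(r)=\mu(r)\}.
\]
\end{definition}

Both maxima exist by Lemma~\ref{remote} below. Here is the main theorem.

\begin{theorem}
\label{tail}
Suppose that $f=\sum a_k\tau_k$ is a transcendental entire function of order $\sigma<\frac12$, and fix $\delta>0$. There is a set $E\subset[1,\infty)$ of finite logarithmic measure, depending only on $f$ and $\delta$, with the following property. For $\beta>0$ put
\[
	N:=\nu_\W(r;f),\quad b(N):=\frac1{N\ln N(\ln\ln N)^{1+\delta}},\quad \kappa:=\left[\sqrt{\frac\beta{b(N)}\ln\frac1{b(N)}}\right].
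\]
Then for all $h\in\mathbb{R}$, $\beta>0$ and $A>0$,
\begin{equation}
\label{strong}
	\sum_{k:|k-N|\ge\kappa}k^h|a_k\tau_k(r;0)|=O\bigl(\mu_\W(r;f)N^{-A}\bigr)
\end{equation}
as $r\to\infty$ outside $E$. In particular, for every $\omega\in(0,\beta)$ this sum is
\begin{equation}
\label{weak}
	o\bigl(\mu_\W(r;f)N^hb(N)^{\frac{\omega-1}2}\bigr).
\end{equation}
\end{theorem}

When $h<0$, the undefined term $k=0$ is left out of the sum. Cheng's theorem is the estimate \eqref{weak} for $\sigma<\frac13$. Its statement also mentions a number $\gamma\in(3,\frac1\sigma)$, which does not occur in the conclusion and is not needed here.

\bigskip
We also obtain a short proof of the second main result of \cite{Cheng}, which is Theorem 3.3 there.

\begin{theorem}
\label{WVmain}
Suppose in addition that $\sigma<\frac13$, and now put
\[
	\kappa:=\left[\sqrt{N(\ln N)^2(\ln\ln N)^{1+\delta}}\right].
\]
Then for each $n\in\mathbb{N}$,
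\[
	\left(\frac xN\right)^n(\D_\W^nf)(x)=f(x)+O\left(\frac\kappa N\right)M(r;f)
\]
uniformly on $|x|=r$, as $r\to\infty$ outside the same set $E$.
\end{theorem}

\section{Properties of the Wilson maximal term and central index}
\label{sec:Propmunu}

From now on $f=\sum a_k\tau_k$ is a transcendental entire function of order $\sigma<\frac12$. The first lemma disposes of the very remote terms. The main theorem uses it with $p=2$.

\begin{lemma}
\label{remote}
The functions $\mu$ and $\nu$ are well defined and tend to infinity with $r$. If $p\ge2$ and $\sigma<\frac1p$, then for all large $r$ we have $\nu(r)<r^{1/p}$ and
\[
	t_k(r)\le e^{-k}\qquad\text{for every }k\ge r^{1/p}.
\]
\end{lemma}
\begin{proof}
For $k\ge r^{1/p}$, Lemma~\ref{cauchy} with $\rho=9k^p$ gives $t_k(r)\le M(9k^p)4^{-k}$. Since $\ln M(9k^p)=o(k)$, this is at most $e^{-k}$ once $k$ exceeds a constant independent of $r$. In particular $t_k(r)\to0$ as $k\to\infty$, so $\mu(r)$ and $\nu(r)$ exist.

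Each $t_k$ with $a_k\ne0$ is a polynomial of degree $k$, and there are infinitely many such $k$. Hence every fixed $t_k$ is eventually exceeded by another term, and $\mu(r),\nu(r)\to\infty$. Finally, once $\mu(r)>1$, no term that is at most $e^{-k}$ can be maximal.
\end{proof}

The second lemma compares two radii.

\begin{lemma}
\label{compare}
Let $r,s>0$, $m:=\nu(s)$, $u:=\min\{r,s\}$ and $v:=\max\{r,s\}$. If $k\in\mathbb{N}_0$ satisfies $(k-m)(s-r)>0$, then
\[
	\frac{t_k(r)}{\mu(r)}\le\prod_{j=\min\{k,m\}}^{\max\{k,m\}-1}\frac{u+j^2}{v+j^2}<1.
\]
In particular, $\nu$ is non-decreasing.
\end{lemma}
\begin{proof}
Call the product $Q$. By the definition of $t_k$,
\[
	\frac{t_k(r)}{\mu(r)}\le\frac{t_k(r)}{t_m(r)}=Q\,\frac{t_k(s)}{t_m(s)}\le Q.
\]
If $r<s$ and $\nu(r)>\nu(s)$, the choice $k=\nu(r)$ would give $1\le Q<1$.
\end{proof}

The third lemma produces the exceptional set. Fix $c>\frac12$, and for $n\ge16$ let
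\[
	\ell(n):=\sqrt n\,\ln n\,(\ln\ln n)^c,\qquad \varepsilon(n):=\frac{\ln n}{\ell(n)}=\frac1{\sqrt n\,(\ln\ln n)^c}.
\]
Note that $\ell$ increases, $\varepsilon$ decreases, and $\varepsilon(n)\le\frac14$.

\begin{lemma}
\label{borel}
There is a set $E\subset[1,\infty)$ of finite logarithmic measure such that for all large $r\notin E$, with $N:=\nu(r)$,
\[
	|\nu(s)-N|\le\ell(N)\qquad\text{for }s=re^{\pm2\varepsilon(N)}.
\]
\end{lemma}
\begin{proof}
For $n=16,32,64,\ldots$, cut $[n,2n)$ into $\lceil n/\ell(n)\rceil$ intervals $B$ of length at most $\ell(n)$. Since $\nu$ is non-decreasing and unbounded, each set $I_B:=\{r\ge1:\nu(r)\in B\}$ is a bounded interval, possibly empty. Put into $E$ those $r\in I_B$ for which $re^{2\varepsilon(n)}$ or $re^{-2\varepsilon(n)}$ lies outside $I_B$. They form two end pieces of $I_B$, each of logarithmic measure at most $2\varepsilon(n)$. So the logarithmic measure of $E$ is at most
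\[
	\sum_{n=16,32,\ldots}4\varepsilon(n)\left(\frac n{\ell(n)}+1\right)=4\sum_{n=16,32,\ldots}\left(\frac1{\ln n\,(\ln\ln n)^{2c}}+\varepsilon(n)\right),
\]
which is finite because $2c>1$. If $r\in I_B\setminus E$, then $s\in I_B$ because $\varepsilon(N)\le\varepsilon(n)$. Hence $|\nu(s)-N|\le\ell(n)\le\ell(N)$.
\end{proof}

\section{Proofs of the main results}
\label{sec:Proofs}

Take $c:=\frac12+\frac\delta4$ and let $E$ be the set in Lemma~\ref{borel}. Throughout this section $r\notin E$ is large, and we write $N:=\nu(r)$, $\ell:=\ell(N)$ and $\varepsilon:=\varepsilon(N)$. Thus $e^{\varepsilon\ell}=N$.

\begin{lemma}
\label{geometric}
For every $k\in\mathbb{N}_0$,
\[
	t_k(r)\le\mu(r)\,e^{-\varepsilon(|k-N|-\ell)}=N\mu(r)\,e^{-\varepsilon|k-N|}.
\]
\end{lemma}
\begin{proof}
This is trivial if $|k-N|\le\ell$. If $k\ge\sqrt r$, then Lemma~\ref{remote} gives $k>N$ and $t_k(r)\le e^{-k}\le\mu(r)e^{-\varepsilon(k-N)}$.

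So let $k<\sqrt r$ and $|k-N|>\ell$. Choose $s:=re^{2\varepsilon}$ if $k>N$, and $s:=re^{-2\varepsilon}$ if $k<N$. By Lemma~\ref{borel}, $m:=\nu(s)$ is within $\ell$ of $N$. Hence Lemma~\ref{compare} applies, and its product has at least $|k-N|-\ell$ factors. Every index $j$ in the product satisfies $j^2<u$: in the first case $j<k<\sqrt r$, and in the second case $j<m<\sqrt s$ by Lemma~\ref{remote}. Each factor is therefore
\[
	\frac{u+j^2}{v+j^2}\le\frac{2u}{u+v}\le\sqrt{\frac uv}=e^{-\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Since $\ln(1/b(N))\sim\ln N$, we have
\[
	\kappa/\ell\sim\sqrt\beta\,(\ln\ln N)^{\delta/4}\to\infty.
\]
Fix $H\ge0$ and write $d:=|k-N|$. As $N\varepsilon\to\infty$, for large $r$ we have $e^{Hk/N}\le e^{H+\varepsilon d/2}$ and $(1-e^{-\varepsilon/2})^{-1}\le4/\varepsilon\le N$. Lemma~\ref{geometric} now gives
\begin{equation}
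\label{sum}
	\sum_{k:|k-N|\ge\kappa}e^{Hk/N}t_k(r)\le2e^HN\mu(r)\sum_{d\ge\kappa}e^{-\varepsilon d/2}\le2e^H\mu(r)\,N^{2-\kappa/(2\ell)}.
\end{equation}
The exponent of $N$ on the right tends to $-\infty$. Since $k\le Ne^{k/N}$, we have $k^h\le N^{|h|}e^{|h|k/N}$, and \eqref{strong} follows on taking $H=|h|$. Finally $N^{-2}\le b(N)\le1$ for large $N$, so \eqref{strong} with $A>|h|+|\omega-1|$ gives \eqref{weak}.
\end{proof}

This completes the proof of the main theorem. For Theorem~\ref{WVmain} we begin with the usual reduction to a polynomial of low degree, as in \cite{Hayman} and \cite{Cheng}, and then apply Lemma~\ref{divdiff}.

\begin{proof}[Proof of Theorem~\ref{WVmain}]
Let $|x|=r$, $M:=M(r)$ and $K:=N-\kappa$. We have $\sqrt N\le\kappa=o(N)$ and $\kappa/\ell\to\infty$, and \eqref{sum} holds for this $\kappa$ as well. Lemma~\ref{remote} with $p=3$ gives $N^3<r$.

\medskip
(i) \textit{Truncation.} Lemma~\ref{cauchy} with $k=N$ and $\rho=r$ shows that
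\[
	\mu(r)\le M\left(\frac{N+1}{N-1}\right)^N=O(M).
\]
Let $P:=\sum_{|k-N|<\kappa}a_k\tau_k$. For $|y|\le r(1+\frac1N)$ we have $|a_k\tau_k(y)|\le e^{k/N}t_k(r)$, so \eqref{sum} yields
\begin{equation}
\label{trunc}
	f(y)=P(y)+O(M/N)\qquad\text{for }|y|\le r(1+\tfrac1N).
\end{equation}

(ii) \textit{Behavior near $x$.} Write $P=\tau_Kq$, where $q$ is a polynomial of degree at most $2\kappa$. For $|y|\ge r/2$ and $j<K$ we have $j^2/|y|\le2/N$, so $|\tau_K(y)/y^K|$ lies between two positive constants. By \eqref{trunc}, it follows that $q(y)=O(Mr^{-K})$ on $|y|=r$. Apply the maximum principle to $q$ inside this circle and to $q(y)/y^{2\kappa}$ outside it. Since $(1+\frac1\kappa)^{2\kappa}\le e^2$, we get $q(y)=O(Mr^{-K})$ for all $|y|\le r(1+\frac1\kappa)$. Consequently
\[
	g(y):=(x/y)^KP(y)=O(M)\qquad\text{for }|y-x|\le r/\kappa.
\]
Schwarz's lemma then gives $g(y)=g(x)+O(\kappa M/N)$ for $|y-x|\le r/N$. In this smaller disk $|y/x|^K\le e$, so by \eqref{trunc},
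\begin{equation}
\label{local}
	f(y)=(y/x)^Kf(x)+O(\kappa M/N)\qquad\text{for }|y-x|\le r/N.
\end{equation}

(iii) \textit{Integration.} The nodes in Lemma~\ref{divdiff} satisfy $|y_j-x|\le n\sqrt r+n^2/4$. On the circle $C$ given by $|y-x|=r/N$, we therefore have
\[
	\left|\frac{y_j-x}{y-x}\right|=O\left(\frac N{\sqrt r}\right)=O(N^{-1/2})=O\left(\frac\kappa N\right).
\]
Thus $C$ encloses the nodes, and $\prod_j(y-y_j)=(y-x)^{n+1}(1+O(\kappa/N))$ on $C$. Together with \eqref{local}, this gives
\begin{align*}
	(\D_\W^nf)(x)&=\frac{n!}{2\pi i}\int_C\frac{(y/x)^Kf(x)+O(\kappa M/N)}{(y-x)^{n+1}}\,dy\\
	&=\frac{K(K-1)\cdots(K-n+1)}{x^n}f(x)+O\left(\frac{\kappa M}N\cdot\frac{N^n}{r^n}\right).
\end{align*}
Since $K(K-1)\cdots(K-n+1)=N^n(1+O(\kappa/N))$, the theorem follows on multiplying by $(x/N)^n$.
\end{proof}

\section{Applications}
\label{sec:Applications}

It is shown in \cite[Theorem 4.4]{Cheng} that $\mu_\W(\cdot;f)$ has the same order as $f$ when $\sigma<\frac13$, and the range $\frac13\le\sigma<\frac12$ is left open there. Lemmas~\ref{cauchy} and~\ref{remote} settle the whole range.

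\begin{corollary}
Let $f=\sum a_k\tau_k$ be a transcendental entire function of order $\sigma<\frac12$. For all large $r$, with no exceptional set,
\[
	\frac{M(r;f)}{\sqrt r+2}\le\mu_\W(r;f)\le M(3r;f).
\]
Consequently $\displaystyle\limsup_{r\to\infty}\frac{\ln\ln\mu_\W(r;f)}{\ln r}=\sigma$.
\end{corollary}
\begin{proof}
By Lemma~\ref{remote} we have $\mu(r)\ge1$ and
\[
	M(r)\le\sum_kt_k(r)\le(\sqrt r+1)\mu(r)+\sum_{k\ge\sqrt r}e^{-k}\le(\sqrt r+2)\mu(r).
\]
Also $\nu(r)^2<r$, so Lemma~\ref{cauchy} with $k=\nu(r)$ and $\rho=3r$ gives $\mu(r)\le M(3r)$.
\end{proof}

\section{Discussion}

Two features account for the brevity of the proof. First, comparison sequences give a Gaussian bound for the individual terms \cite[Lemma 5.4]{Cheng}, whereas the tail estimate needs only a geometric bound with the right ratio. Such a bound is visible from two neighboring radii. Replacing $\delta$ by $\delta/2$ in the definition of the scale $\ell$ leaves enough room to absorb $h$, $\beta$ and $\omega$ at once.

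Second, we never replace $|\tau_N(r)|$ by $r^N$ in the proof of Theorem~\ref{tail}. That replacement is accurate up to a bounded factor only when $N^3=O(r)$, which is the source of the exponent $\frac13$. Lemma~\ref{geometric} needs only $j^2\le r$ for the indices involved, and so it reaches every order smaller than $\frac12$. The proof of Theorem~\ref{WVmain} does use $N^3<r$, and we make no claim about that theorem for $\sigma\ge\frac13$.

\bibliographystyle{amsplain}

\begin{thebibliography}{99}
\bibitem{Bergweiler} W. Bergweiler, \textit{The size of Wiman-Valiron disks}, arXiv:0901.2690 (2009).
\bibitem{BRS} W. Bergweiler, P. J. Rippon and G. M. Stallard, \textit{Dynamics of meromorphic functions with direct or logarithmic singularities}, Proceedings of the London Mathematical Society (3) \textbf{97} (2008), 368--400.
\bibitem{Cheng} K. H. Cheng, \textit{Wiman-Valiron theory for a polynomial series based on the Wilson operator}, Journal of Approximation Theory \textbf{239} (2019), 174--209. Statement numbers refer to arXiv:1804.06575.
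\bibitem{Cheng-Chiang} K. H. Cheng and Y. M. Chiang, \textit{Wiman-Valiron theory for a polynomial series based on the Askey-Wilson operator}, arXiv:2001.02120 (2020).
\bibitem{Cooper} S. Cooper, \textit{The Askey-Wilson operator and the ${}_6\phi_5$ summation formula}, South East Asian Journal of Mathematics and Mathematical Sciences \textbf{1} (2002), no. 1, 71--82.
\bibitem{Hayman} W. K. Hayman, \textit{The local growth of power series: A survey of the Wiman-Valiron method}, Canadian Mathematical Bulletin \textbf{17} (1974), 317--358.
\bibitem{IY} K. Ishizaki and N. Yanagihara, \textit{Wiman-Valiron method for difference equations}, Nagoya Mathematical Journal \textbf{175} (2004), 75--102.
\bibitem{Kovari} T. K\"ovari, \textit{On the Borel exceptional values of lacunary integral functions}, Journal d'Analyse Math\'ematique \textbf{9} (1961), 71--109.
\bibitem{Macintyre} A. J. Macintyre, \textit{Wiman's method and the `flat regions' of integral functions}, Quarterly Journal of Mathematics \textbf{9} (1938), 81--88.
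\bibitem{Valiron} G. Valiron, \textit{Lectures on the general theory of integral functions} (reprinted), Chelsea (1949).
\bibitem{Wiman} A. Wiman, \textit{\"Uber den Zusammenhang zwischen dem Maximalbetrage einer analytischen Funktion und dem gr\"ossten Gliede der zugeh\"origen Taylorschen Reihe}, Acta Mathematica \textbf{37} (1914), 305--326.
\end{thebibliography}

\end{document}
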